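\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\def\bR{\mathbf{R}}
\def\bE{\mathbf{E}}
\def\X{\mathcal{X}}
\def\Z{\mathcal{Z}}
\def\U{\mathcal{U}}
\def\N{\mathcal{N}}
\def\Opt{\mathrm{Opt}}
\def\Prob{\mathrm{Prob}}
\def\Tr{\mathrm{Tr}}
\def\rate{\mathrm{rate}}
\def\Rnon{\mathrm{Risk}^{\mathrm{non}}}
\def\Rada{\mathrm{Risk}^{\mathrm{ada}}}
\def\Rran{\mathrm{Risk}^{\mathrm{ran}}}
\def\wh{\widehat}
\def\qed{\hfill$\Box$}

\title{Maximal Gain of Adaptive Observations\\ in Recovery over Convex Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal $x$ from a convex, not necessarily symmetric, set $\X$ is observed
through $n$ linear forms of our choice, and its linear image $Bx$ is to be
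recovered in a given norm. We study how much the minimax error can decrease when
the forms are chosen adaptively or at random. It is shown that $2n$ deterministic
non-adaptive observations always come within the factor $240\,n$ of the best
randomized adaptive procedure with $n$ observations, and that deterministic
adaption alone can gain a factor of order $n/\ln n$. Hence the largest gain in the
rate of convergence is exactly $1$, with or without randomization. As far as we
know, these two exponents had only been located in $[1,3/2]$ and $[1/2,1]$,
respectively. For $L_p$-loss with $p\ge2$, both exponents equal $1-1/p$.
\end{abstract}

\section{Introduction}

The subject of this paper is the \emph{adaption problem} of optimal recovery. An
unknown signal $x$ lies in a given convex set $\X$. We may select linear forms
$a_1,\dots,a_n$ and observe
\[
\omega_j=a_j(x),\qquad 1\le j\le n,
\]
and from these numbers we must recover the image $Bx$ of $x$ under a given linear
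map into a normed space $Y$. Let $\Rnon_n$ be the minimax error when the forms are
fixed in advance. Let $\Rada_n$ be the minimax error when each form may depend on
the earlier observations, and $\Rran_n$ the minimax expected error when, in
addition, random choices are allowed. The problem is to determine how far apart
these quantities can be.

When $\X$ is symmetric, deterministic adaption gains at most a factor of $2$
\cite{Bakh,GM,TW}, and when $Bx$ is a scalar it gains nothing, whatever the convex
set \cite{Sukh}. Many signal sets, such as those of monotone functions or of
probability distributions, are not symmetric, and on such sets adaption can change
the rate of convergence \cite{Korn,Nov95}. In 1995 Novak \cite{Nov95} proved that
$\Rnon_n\le4(n+1)^2\,\Rada_n$ for every convex $\X$, and gave an example with a gain
of $\sqrt n$, up to a logarithmic factor; see also the survey \cite{Nov96}. For
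randomized adaptive procedures, Kunsch and Wnuk \cite{KW} found a gain of $n$, again
up to logarithms. The best general bound known to us is due to Krieg, Novak and
Ullrich \cite{KNU}:
\begin{equation}\label{knu}
\Rnon_{2n}\le O(1)\,n^{3/2}\Big(\prod_{k<n}\Rran_k\Big)^{1/n}.
\end{equation}
They also show that $3/2$ can be replaced with $1$ when $\X$ is symmetric, when $Y$
is a Hilbert space, or when $\Rran$ is replaced with $\Rada$. For general convex
sets this places the largest gain in the rate in $[1/2,1]$ for deterministic
adaption, and in $[1,3/2]$ for randomized adaption. Both exponents are left open in
\cite{KNU}, as is the question whether the geometric mean in (\ref{knu}) can be
replaced with $\Rran_n$.

Our goal is to answer these three questions. We prove (Theorems \ref{upper} and
\ref{lower}) that for every $n$
\[
\frac{n}{14\log_2(2n)}\ \le\ \sup_{\X,B,Y}\frac{\Rnon_{2n}}{\Rada_n}
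\ \le\ \sup_{\X,B,Y}\frac{\Rnon_{2n}}{\Rran_n}\ \le\ 240\,n, \eqno{(*)}
\]
and that both exponents equal $1$ (Corollary \ref{rates}). For $Y=L_p$ with
$2\le p<\infty$ both exponents equal $1-1/p$. Gains close to $n$ are not confined to
specially designed sets: they occur in the recovery of a multivariate distribution
function.

The upper bound in $(*)$ rests on the idea by which Juditsky and Nemirovski
\cite{JN} proved near-optimality of linear estimates for a \emph{given} observation
matrix. One extremal problem is made to supply both an estimate and a Gaussian
prior. The Normal Correlation theorem shows that no procedure does much better under
this prior, and the prior is then confined to $\X$. We change this scheme in two
places. First, the observations are now to be chosen, which is not a convex problem,
so we maximize a determinant where \cite{JN} maximize a trace. Second, in \cite{JN}
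the prior is shrunk until it lies in $\X$ with high probability, which costs a
logarithm. A determinant bounds the posterior \emph{density}, and for this reason it
is enough that our prior lies in $\X$ with probability $(4/9)^n$.

Several other ingredients are borrowed. Gaussian priors in minimax lower bounds
originate in \cite{Pinsker}, and were applied to randomized recovery in
\cite{Heinrich}. Greedy triangular systems and maximal determinants are familiar
tools for comparing $s$-numbers \cite{Pietsch,Ullrich,KNU} and for low-rank
approximation \cite{GT}. In particular, we claim no priority for the symmetric case
of Theorem \ref{upper}, which reduces to an inequality between $s$-numbers. Our
adaptive procedures use bisection, as do those of \cite{Korn,Nov95}; the new point
is the choice of problems on which non-adaptive observations fail completely.

Section \ref{sec:main} sets up the problem (section \ref{sec:goal}), constructs the
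non-adaptive observations (section \ref{sec:build}), proves their near-optimality
(section \ref{sec:lb}), and shows that the resulting factor is nearly attained
(section \ref{sec:tight}). Section \ref{sec:ext} treats distribution functions and
shows that under Euclidean loss the benefit of deterministic adaption has a
threshold at the rate $1/2$. The remaining proofs are collected in the Appendix.

\section{Situation and main results}\label{sec:main}

\subsection{Situation and goal}\label{sec:goal}

A \emph{recovery problem} consists of
\begin{itemize}
\item a nonempty convex subset $\X$ of a real vector space $X$;
\item a real normed space $(Y,\|\cdot\|)$;
\item a linear map $B:X\to Y$ such that $B\X$ is bounded.
\end{itemize}

\paragraph{Procedures and their risks.}
A \emph{non-adaptive} procedure with $N$ observations is a list of $N$ linear forms
on $X$ together with an arbitrary map $\wh w:\bR^N\to Y$. In an \emph{adaptive}
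procedure the $j$-th form is $a_j(\,\cdot\,;\omega_1,\dots,\omega_{j-1})$. In a
\emph{randomized} procedure the adaptive forms and $\wh w$ also depend on a random
parameter $\zeta$ whose distribution does not depend on $x$. In the last two cases
we require $\wh w$, and $a_j(x;\cdot)$ for every $x\in X$, to be everywhere defined
measurable functions of the observations and of $\zeta$. The risk of a procedure is
\[
\sup_{x\in\X}\bE_\zeta\big\{\|\wh w-Bx\|\big\},
\]
and $\Rnon_n$, $\Rada_n$, $\Rran_n$ are the infima of the risk over the three
classes of procedures with $n$ observations. Clearly $\Rran_n\le\Rada_n$.\footnote{All
our lower bounds allow arbitrary linear forms. The procedures built in sections
\ref{sec:main} and \ref{sec:cdf} use only forms $f\circ B$ with $f\in Y^*$, or finite
sums of coordinates. So these results are unaffected if $X$ is normed, $B$ is
bounded, and the forms are required to be continuous.}

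\paragraph{The exponent of the loss.}
We put $\gamma=1-1/p$ when $Y$ is an $L_p$-space with $2\le p<\infty$, and
$\gamma=1$ for an arbitrary normed space. Let $\U_k$ be the set of linear maps
$U:Y\to\bR^k$ with $\|Uy\|_2\le\|y\|$ for all $y$. The only property of the norm that
we need is the following known consequence of the theorems of John and Lewis.

\begin{lemma}\label{kappa}
Let $\kappa=n^{\gamma-1/2}$. For every $n$-dimensional subspace $E\subset Y$ there is
$U\in\U_n$ such that $\|Uy\|_2\ge\|y\|/\kappa$ for all $y\in E$.
\end{lemma}

\noindent\emph{Our goal} is to show that the largest gain of adaption is $n^\gamma$,
up to a logarithmic factor. We begin with the upper bound.

\subsection{Building non-adaptive observations}\label{sec:build}

Let $\Z=\frac12(\X-\X)$ and
\[
r_N=\inf_{f_1,\dots,f_N\in Y^*}\ \sup\big\{\|Bz\|:\ z\in\Z,\ f_j(Bz)=0,\ 1\le j\le N\big\}.
\]
Suppose that we observe $f_j(Bx)$, $1\le j\le N$, and return $Bx'$, where $x'$ is any
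point of $\X$ consistent with the observations. Then $z=\frac12(x-x')$ belongs to
$\Z$, and $f_j(Bz)=0$ for all $j$. Consequently,
\begin{equation}\label{twor}
\Rnon_N\le2r_N.
\end{equation}
To select the forms, consider the extremal problems
\begin{equation}\label{det}
\Delta_k=\sup\big\{\,|\det[UBz_1,\dots,UBz_k]|:\ U\in\U_k,\ z_1,\dots,z_k\in\Z\big\}.
\end{equation}
Their values are finite because $B\X$ is bounded. Set
\[
\Opt=(\Delta_{2n}/\Delta_n)^{1/n},
\]
with $\Opt=0$ when $\Delta_n=0$. As the first $n$ forms we take the coordinates of a
nearly optimal $U$ in the problem with $k=n$. The others are added greedily, each
one norming a vector of $B\Z$ that the previous forms fail to detect. This gives

\begin{lemma}\label{design}
One has $r_{2n}\le2\kappa\,\Opt$.
\end{lemma}

\subsection{Lower-bounding the optimal risk and near-optimality of non-adaptive
observations}\label{sec:lb}

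Assume that $\Opt>0$, since otherwise $\Rnon_{2n}=0$. Problem (\ref{det}) with $k=2n$
will supply the prior.

\begin{lemma}\label{prior}
There exist $U\in\U_{2n}$ and $z_1,\dots,z_{2n}\in\Z$ such that, on every
$n$-dimensional subspace of $\bR^{2n}$, the matrix $G=[UBz_1,\dots,UBz_{2n}]$
multiplies $n$-dimensional volumes by at least $(\Opt/2)^n$.
\end{lemma}

Write $z_i=\frac12(x_i^+-x_i^-)$ with $x_i^\pm\in\X$, and let
\[
x(\theta)=\frac1{2n}\sum_{i=1}^{2n}\Big[\frac{1+\theta_i}2\,x_i^++\frac{1-\theta_i}2\,x_i^-\Big],
\qquad\theta\in\bR^{2n}.
\]
By convexity, $x(\theta)\in\X$ whenever $\|\theta\|_\infty\le1$; no symmetry is needed
for this. Moreover,
\begin{equation}\label{affine}
UBx(\theta)=UBx(0)+\frac1{2n}G\theta.
\end{equation}
Our Gaussian prior is the distribution of $x(\eta)$, where $\eta\sim\N(0,I_{2n})$.
However the $n$ observations are chosen, the posterior distribution of $\eta$ is
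standard Gaussian along some $n$-dimensional subspace. Lemma \ref{prior} applies to
every such subspace, which leads to the next statement.

\begin{lemma}\label{small}
Let a randomized procedure with $n$ observations be applied to the signal $x(\eta)$,
where $\eta\sim\N(0,I_{2n})$ is independent of $\zeta$. Then for every $\rho>0$
\[
\Prob\big\{\|U[\wh w-Bx(\eta)]\|_2\le\rho\big\}\le\Big(\frac{4\sqrt{{\rm e}n}\,\rho}{\Opt}\Big)^n.
\]
\end{lemma}

It remains to confine the prior to $\X$. The event $\|\eta\|_\infty\le1$ has
probability at least $(2/3)^{2n}$. Therefore, with $\rho=\Opt/(18\sqrt{{\rm e}n})$,
\[
\Prob\big\{\|U[\wh w-Bx(\eta)]\|_2\le\rho\ \big|\ \|\eta\|_\infty\le1\big\}
\le\Big(\frac94\cdot\frac29\Big)^n\le\frac12 .
\]
Under this conditioning the signal lies in $\X$ and is still independent of $\zeta$.
Since $\|Uy\|_2\le\|y\|$, the risk of the procedure is at least $\rho/2$. Thus
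\begin{equation}\label{ranlb}
\Rran_n\ge\frac{\Opt}{36\sqrt{{\rm e}n}}\ge\frac{\Opt}{60\sqrt n}.
\end{equation}
Combining (\ref{twor}), Lemma \ref{design} and (\ref{ranlb}), we obtain our first
main result.

\begin{theorem}\label{upper}
For every recovery problem and every $n\ge1$,
\[
\Rnon_{2n}\le4n^{\gamma-1/2}\,\Opt\le240\,n^{\gamma}\,\Rran_n .
\]
In particular, the factor is $240\,n$ for an arbitrary norm and $240\sqrt n$ for a
Hilbert norm.
\end{theorem}

\subsection{Tightness of the nonoptimality factor}\label{sec:tight}

Let $2\le p\le\infty$ and $\gamma=1-1/p$. Given integers $n\ge1$ and
$N\ge\max[n,2]$, let $m=2^L$ be the smallest power of two with $m\ge4N^2n$. Consider
the polytope
\begin{equation}\label{example}
\X=\Big\{(u,w)\in\bR^m\times\bR^m:\ u\ge0,\ \sum_iu_i=1,\
|w_i|\le u_i+\frac{2N}m,\ 1\le i\le m\Big\},
\end{equation}
with $B(u,w)=w$ and $Y=(\bR^m,\|\cdot\|_p)$. The vector $u$ marks the positions where
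$w$ may be large, and an adaptive procedure can find these positions before it looks
at $w$. A non-adaptive procedure cannot do so, and the small entries of $w$ are
enough to hide a large one from it.

\begin{lemma}\label{hide}
Let $m\ge2N$, and let $W\subset\bR^m$ be a linear subspace of codimension at most $N$.
Then there exist $w\in W$ and an index $i$ such that $w_i=1$ and $|w_j|\le2N/m$ for all
$j\ne i$.
\end{lemma}

Given $N$ linear forms, apply the lemma to the subspace of those $w$ for which all
the forms vanish at $(0,w)$. With $e_i$ the $i$-th standard basis vector, the signals
$(e_i,w)$ and $(e_i,-w)$ belong to $\X$ and produce the same observations. Their
images are at distance at least $2$. Hence $\Rnon_N\ge1$.

Now let $\tau=(L+1)/n$, and call a dyadic interval $I\subset\{1,\dots,m\}$
\emph{heavy} if $u(I):=\sum_{i\in I}u_i>\tau$. Consider the following procedure.
\begin{quote}
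Start from the whole interval, whose mass is known. For a heavy interval with more
than one point, observe the mass of its left half. This determines the masses of both
halves, which are then treated in the same way. For a heavy singleton $\{i\}$,
observe $w_i$. Return the observed entries of $w$, and zero in the other positions.
\end{quote}
All ancestors of a heavy interval are heavy, so every heavy interval is visited.
Each of the $L+1$ levels contains fewer than $1/\tau$ of them, so at most $n$
observations are made. At every position where $w_i$ is not observed we have
$u_i\le\tau$. The error is therefore at most
\[
\tau^\gamma+2Nm^{-\gamma}\le\tau^\gamma+(4N^2/m)^\gamma\le2\tau^\gamma,
\]
where we have used $\sum_iu_i=1$ and $\gamma\ge1/2$. Finally, $m<8N^3$ gives
$L+1\le7\log_2N$. This proves our second main result.

\begin{theorem}\label{lower}
For all $n\ge1$, $N\ge\max[n,2]$ and $2\le p\le\infty$, problem {\rm(\ref{example})}
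satisfies
\[
\Rnon_N\ge1,\qquad\Rada_n\le2\Big(\frac{7\log_2N}{n}\Big)^{1-1/p}.
\]
\end{theorem}
Taking $N=2n$ and $p=\infty$ completes the proof of $(*)$.

\subsection{Discussion}

\paragraph{1. Rates of convergence.}
The set (\ref{example}) depends on $n$. A weighted product of such sets works for all
$n$ at once.

\begin{proposition}\label{single}
Let $2\le p\le\infty$ and $0<\alpha<1-1/p$. There is a convex compact set
$\X\subset\ell_1\times\ell_p$ such that, with $B(u,w)=w\in\ell_p$,
\[
\Rada_n\le Cn^{-\alpha},\qquad\Rnon_n\ge c\,(\ln n)^{-3}\qquad\text{for all }n\ge4,
\]
where $C,c>0$ depend only on $p$ and $\alpha$.
\end{proposition}

For a bounded nonnegative sequence $R=(R_n)$, let $\rate(R)$ be the supremum of those
$\alpha\ge0$ for which $n^\alpha R_n$ is bounded. Theorem \ref{upper} gives
$\rate(\Rran)\le\rate(\Rnon)+\gamma$. In Proposition \ref{single} we have
$\rate(\Rnon)=0$ and $\rate(\Rada)\ge\alpha$. Together these imply

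\begin{corollary}\label{rates}
Over all recovery problems with $\rate(\Rnon)<\infty$,
\[
\sup\big[\rate(\Rada)-\rate(\Rnon)\big]=\sup\big[\rate(\Rran)-\rate(\Rnon)\big]=1 .
\]
When $Y$ is restricted to $L_p$-spaces with a fixed $p\in[2,\infty)$, both suprema
equal $1-1/p$.
\end{corollary}

\paragraph{2. Number of observations.}
Since $N$ enters Theorem \ref{lower} only through its logarithm, non-adaptive
procedures cannot catch up by making polynomially more observations. For instance,
with $p=\infty$, adaptive procedures reach accuracy $\epsilon$ after
$\lceil14\epsilon^{-1}\log_2N\rceil$ observations (when this number is at most $N$),
while $N$ non-adaptive observations leave an error of $1$.

\paragraph{3. What is not settled.}
The two sides of $(*)$ differ by a factor of order $\ln n$, and we do not know which
of them is closer to the truth. Also, our examples have adaptive rates at most
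$\gamma$. Section \ref{sec:euclid} describes what happens at faster rates under
Euclidean loss. For general norms we have only the bound of Theorem \ref{upper} in
that range.

\section{Extensions}\label{sec:ext}

\subsection{Recovering a distribution function}\label{sec:cdf}

In (\ref{example}) a part of the signal serves only to locate the other part. We now
show that the exponent $1$ is also approached in a standard problem. Let $d\ge1$ and
$m=2^L$ with $L\ge1$. Let $\X$ be the set of all probability distributions on the grid
$\{1,\dots,m\}^d$, and let
\[
[Bx](t)=\sum_{s\le t}x(s),\qquad t\in\{1,\dots,m\}^d,
\]
be the distribution function of $x$. The error is measured in the uniform norm.

\begin{proposition}\label{cdf}
{\rm(i)} For $n\ge2$ and $h=\lceil\log_2n\rceil$,
\[
\Rada_n\le\frac{2d^2L+2d(h+1)^{2d}}{n}.
\]
This bound is achieved by observing probabilities of boxes.

{\rm(ii)} If $L\ge5[9(N+1)]^{1/(2d)}$, then $\Rnon_N\ge\frac12\,3^{-d}$.
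\end{proposition}

Take $N=2n$ and the smallest $L$ allowed in (ii). For fixed $d$, the gain of adaption
is then at least $c_d\,n^{1-1/(2d)}$ with $c_d>0$, so it exceeds the order $\sqrt n$
already for bivariate distributions. The reason is that an adaptive procedure pays
for the resolution $L$ only once, when it coarsens the grid using the marginals. A
non-adaptive procedure pays for it in every coordinate, and these costs multiply.

The proof of (ii) uses the Hilbert matrix as a test matrix for the triangular one, as
in \cite{KP}, and passes to tensor powers, as is done for the discrepancy of boxes in
\cite{MNT}. The dyadic decomposition in the proof of (i) is standard in range
counting.

\subsection{Euclidean loss and fast rates}\label{sec:euclid}

By Proposition \ref{single} with $p=2$, any adaptive rate $\alpha<1/2$ is compatible
with non-adaptive rate zero. Above $1/2$ the situation changes completely.

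\begin{proposition}\label{fast}
Let $Y$ be a Hilbert space, and assume that $\Rada_n=O(n^{-\alpha})$ with
$\alpha>1/2$. Then
\[
\Rnon_n=O\big((n^{-1}\ln n)^\alpha\big).
\]
\end{proposition}

The proposition follows from known estimates for sections of convex sets, once the
entropy of $B\X$ is bounded. The bound we need holds for every norm.

\begin{lemma}\label{cover}
Let $D$ be the diameter of $B\X$, and let some deterministic adaptive procedure with
$n$ observations have risk at most $\epsilon$, where $\epsilon>0$. Then $B\X$ can be
covered by at most $(2+2nD/\epsilon)^n$ balls of radius $4\epsilon$.
\end{lemma}

\appendix
\section{Proofs}

\subsection{Proofs for Section \ref{sec:main}}

\subsubsection{Proof of Lemma \ref{kappa}}
It is enough to find a linear contraction $V$ from $Y$ into a Hilbert space such that
$\|Vy\|_2\ge\|y\|/\kappa$ on $E$. We can then compose $V$ with the orthogonal
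projection onto $VE$ and identify $VE$ with $\bR^n$.

Let $Y$ be arbitrary. By John's theorem \cite{John}, there are finitely many forms
$f_j\in E^*$ of norm $1$ and weights $c_j>0$ such that $\sum_jc_j=n$ and
$\|y\|^2\le\sum_jc_jf_j(y)^2$ on $E$. Extend the $f_j$ to $Y$ with the same norm, and
take $Vy=(\sqrt{c_j/n}\,f_j(y))_j$.

Now let $Y=L_p$ with $2\le p<\infty$. By Lewis's theorem \cite{Lewis}, $E$ has a basis
$g_1,\dots,g_n$ such that $\int g_ig_jg^{p-2}=\delta_{ij}$, where
$g=(\sum_ig_i^2)^{1/2}$. In particular, $\int g^p=n$. By H\"older's inequality,
$Vy=n^{1/p-1/2}\,y\,g^{p/2-1}$ is a contraction from $L_p$ to $L_2$. For
$y=\sum_ic_ig_i$ we have $\|Vy\|_2=\|c\|_2/\kappa$. We also have $|y|\le\|c\|_2\,g$
pointwise, whence
\[
\|y\|_p^p\le\|c\|_2^{p-2}\int y^2g^{p-2}=\|c\|_2^p .
\]
Thus $\|Vy\|_2\ge\|y\|_p/\kappa$ on $E$. \qed

\subsubsection{Proof of Lemma \ref{design}}
We may assume that $r_{2n}>0$. Fix $r\in(0,r_{2n})$, $U\in\U_n$ and
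$z_1,\dots,z_n\in\Z$, and put $G_1=[UBz_1,\dots,UBz_n]$.

\paragraph{$1^\circ$}
We choose $z'_1,\dots,z'_n\in\Z$ and forms $f_1,\dots,f_n\in Y^*$ of norm $1$ so that
the vectors $y_i=Bz'_i$ satisfy
\[
Uy_i=0,\qquad f_j(y_i)=0\ \text{ for }j<i,\qquad f_i(y_i)=\|y_i\|>r .
\]
This can be done one index at a time. At step $i$ the equations involve
$n+i-1<2n$ forms from $Y^*$, so $z_i'$ exists by the definition of $r_{2n}$. The form
$f_i$ is then given by the Hahn--Banach theorem.

The form $f_i$ vanishes at $y_{i+1},\dots,y_n$, so the distance from $y_i$ to the span
of these vectors exceeds $r$. In particular, $y_1,\dots,y_n$ are linearly independent.
Let $U'\in\U_n$ be given by Lemma \ref{kappa} for their span. The Euclidean distance
from $U'y_i$ to the span of $U'y_{i+1},\dots,U'y_n$ is at least $r/\kappa$. Hence
$G_2=[U'y_1,\dots,U'y_n]$ satisfies $|\det G_2|\ge(r/\kappa)^n$. It follows that
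$\Delta_n>0$.

\paragraph{$2^\circ$}
The map $y\mapsto2^{-1/2}[Uy;U'y]$ belongs to $\U_{2n}$. Together with the points
$z_1,\dots,z_n,z'_1,\dots,z'_n$, it produces in (\ref{det}) the matrix
\[
\frac1{\sqrt2}\begin{bmatrix}G_1&0\\ \ast&G_2\end{bmatrix}.
\]
Therefore $\Delta_{2n}\ge2^{-n}(r/\kappa)^n|\det G_1|$. Taking the supremum over $U$
and $z_1,\dots,z_n$, we get $\Opt\ge r/(2\kappa)$. It remains to let $r$ tend to
$r_{2n}$. \qed

\subsubsection{Proof of Lemma \ref{prior}}
Choose $U$ and $z_1,\dots,z_{2n}$ so that $|\det G|\ge\Delta_{2n}/\sqrt2$. Let
$s_1\ge\dots\ge s_{2n}>0$ be the singular values of $G$. Let $P$ be the $n\times2n$
matrix whose rows are orthonormal left singular vectors associated with
$s_1,\dots,s_n$. Then $PU\in\U_n$, so every $n\times n$ minor of $PG$ is at most
$\Delta_n$ in absolute value. By the Cauchy--Binet formula,
\[
(s_1\cdots s_n)^2=\det(PGG^TP^T)\le\binom{2n}{n}\Delta_n^2\le\frac{4^n}2\,\Delta_n^2 .
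\]
Consequently,
\[
s_{n+1}\cdots s_{2n}=\frac{|\det G|}{s_1\cdots s_n}\ge\frac{\Delta_{2n}}{2^n\Delta_n}
=\Big(\frac{\Opt}2\Big)^n .
\]
By the Courant--Fischer theorem, the $i$-th singular value of the restriction of $G$
to a subspace of codimension $n$ is at least $s_{n+i}$. The volume factor of this
restriction is the product of its $n$ singular values. \qed

\subsubsection{Proof of Lemma \ref{small}}
By Fubini's theorem we may fix $\zeta$, so that the procedure becomes deterministic.

\paragraph{$1^\circ$}
Given the previous observations, the $j$-th one is a known affine function of $\eta$.
Applying Gram--Schmidt orthogonalization, we may assume that it is $\xi_j=b_j^T\eta$,
where $b_j$ is a unit vector that is orthogonal to $b_1,\dots,b_{j-1}$ and depends
measurably on $\xi_1,\dots,\xi_{j-1}$. If the new form is a combination of the earlier
ones, we orthogonalize instead the first standard basis vector outside the span of
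$b_1,\dots,b_{j-1}$. The original observations, and hence $\wh w$, are functions of
$\xi=(\xi_1,\dots,\xi_n)$.

The conditional distribution of $\eta$ given $\xi_1,\dots,\xi_j$ is
\[
\N\Big(\sum_{i\le j}\xi_ib_i,\ I_{2n}-\sum_{i\le j}b_ib_i^T\Big).
\]
This follows by induction on $j$: given $\xi_1,\dots,\xi_{j-1}$, the vector $b_j$ is
fixed, and the Normal Correlation theorem applies. Thus, given $\xi$, the vector
$\eta$ is a shift of a standard Gaussian vector in an $n$-dimensional subspace.

\paragraph{$2^\circ$}
By Lemma \ref{prior}, the conditional distribution of $G\eta$ given $\xi$ is supported
on an $n$-dimensional affine plane, on which its density is at most
$(2\pi)^{-n/2}(2/\Opt)^n$. By (\ref{affine}), the event in question says that $G\eta$
lies in a Euclidean ball of radius $2n\rho$ whose center is determined by $\xi$. The
unit ball of $\bR^n$ has volume at most $(2\pi{\rm e}/n)^{n/2}$. The conditional
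probability of the event is therefore at most
\[
(2\pi)^{-n/2}\Big(\frac2{\Opt}\Big)^n\Big(\frac{2\pi{\rm e}}n\Big)^{n/2}(2n\rho)^n
=\Big(\frac{4\sqrt{{\rm e}n}\,\rho}{\Opt}\Big)^n .
\]
Averaging over $\xi$ completes the proof. \qed

\subsubsection{Proof of Lemma \ref{hide}}
Let $\delta=2N/m\le1$. Suppose that for every $i$ the convex compact set
\[
\{w:\ w_i=1,\ |w_j|\le\delta\text{ for }j\ne i\}
\]
does not meet $W$. By strict separation, there is $v^i\in W^\perp$ whose inner product
with every point of this set is positive. This means that
$v^i_i>\delta\sum_{j\ne i}|v^i_j|$. After scaling, $v^i_i=1$ and
\[
\|v^i\|_1<1+1/\delta\le2/\delta=m/N .
\]
The matrix with rows $v^1,\dots,v^m$ has rank at most $N$, so it has at most $N$
nonzero eigenvalues, counted with multiplicity. By the bound on the rows, each of them
has modulus less than $m/N$. Hence its trace is less than $m$. This is impossible,
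since all its diagonal entries equal $1$. \qed

\subsubsection{Proof of Proposition \ref{single}}
Let $\gamma=1-1/p$. Split the coordinates of $u$ and $w$ into blocks
$u^j,w^j\in\bR^{2^j}$, $j\ge1$. Put $\lambda_j=j^{-3}$ and
$\delta_j=2^{-j(\alpha+1/p)}$, and let
\[
\X=\Big\{(u,w):\ u^j\ge0,\ \sum_iu^j_i=\lambda_j,\ |w^j_i|\le u^j_i+\delta_j\
\text{ for all }i,j\Big\}.
\]
This set is convex and closed. On it, $\|u^j\|_1=\lambda_j$ and
$\|w^j\|_p\le\lambda_j+2^{-j\alpha}$. These bounds are summable in $j$, so $\X$ is
compact.

\paragraph{$1^\circ$}
Run the procedure of section \ref{sec:tight} in every block, with the common threshold
$\tau=6/n$. The total number of heavy intervals is at most
$\sum_j(j+1)\lambda_j/\tau<3/\tau=n/2$. In addition, observe all entries of $w^j$ for
$j\le J$, where $J$ is the largest integer with $2^{J+1}\le n/2$. Return the observed
entries of $w$, and zero elsewhere. This takes at most $n$ observations. Since
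$\sum_j\lambda_j<2$, the error is at most
\[
2\tau^\gamma+\sum_{j>J}2^{-j\alpha}\le Cn^{-\alpha}.
\]

\paragraph{$2^\circ$}
Given $n$ linear forms, let $j=\lceil\log_2(2n)/(\gamma-\alpha)\rceil$. Then
$2n/2^j\le\delta_j\le1$. Apply Lemma \ref{hide} to the common kernel of the
restrictions of the forms to the block $w^j$, and let $v$ and $i$ be the resulting
vector and index. Consider two signals with $u^j=\lambda_je_i$ and
$w^j=\pm\lambda_jv$, whose other blocks are equal and feasible. Both belong to $\X$,
and they produce the same observations. Hence
$\Rnon_n\ge\lambda_j\ge c(\ln n)^{-3}$. \qed

\subsection{Proofs for Section \ref{sec:ext}}

\subsubsection{Proof of Proposition \ref{cdf}}

\paragraph{$1^\circ$}
Let $\tau=2dL/n$. In each coordinate, bisect every dyadic interval that has more than
one point and marginal probability greater than $\tau$. A bisection takes one
observation, and there are fewer than $L/\tau$ bisections per coordinate, so fewer
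than $n/2$ in all. Each axis is now divided into at most $1+n/(2d)\le2^h$ intervals,
which we call \emph{pieces}. A piece either is a singleton or has marginal probability
at most $\tau$. Number the pieces from left to right, adding empty ones to make their
number $2^h$.

Given $t$, replace each segment $\{1,\dots,t_k\}$ with the union of the pieces
contained in it, and let $O_t$ be the product of the resulting sets. In each
coordinate we have removed at most a part of one piece, and this piece is not a
singleton. Hence
\[
0\le[Bx](t)-x(O_t)\le d\tau .
\]

\paragraph{$2^\circ$}
By a \emph{dyadic box} we mean a product of $d$ sets, each of which is the union of
the pieces numbered by a dyadic subinterval of $\{1,\dots,2^h\}$. There are $(h+1)^d$
shapes of such boxes, and the boxes of one shape partition the grid. Let
$\tau'=2d(h+1)^d/n$, and call a dyadic box heavy if its probability exceeds $\tau'$.

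Starting from the whole grid, for each heavy box found we observe the probability of
one of its halves in each direction in which it can be halved. Every heavy box is
reached, because the dyadic boxes containing it are heavy. The number of observations
is less than $d(h+1)^d/\tau'=n/2$.

The set $O_t$ is a disjoint union of at most $h^d$ dyadic boxes. We estimate
$[Bx](t)$ by the total probability of the heavy ones among them. The error is at most
$d\tau+h^d\tau'$, which proves (i).

\paragraph{$3^\circ$}
To prove (ii), suppose that a procedure based on $N$ non-adaptive observations $Ax$
has risk $\epsilon\le\frac12\,3^{-d}$. Let $W=\{z:\ Az=0,\ \sum_sz(s)=0\}$. A vector
$z\in W$ with $\|z\|_1=2$ is the difference of two distributions that produce the same
observations. Thus $\|Bz\|_\infty\le\epsilon\|z\|_1$ on $W$.

Define the $m^d\times m^d$ sign matrix
\[
S_{ts}=\prod_{k=1}^d\big(2\cdot1_{s_k\le t_k}-1_{s_k\le m}\big).
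\]
Each of its rows is a combination of rows of $B$ with coefficients whose absolute
values sum to at most $3^d$. So $\|Sz\|_\infty\le\frac12\|z\|_1$ on $W$. By the
Hahn--Banach theorem, each row of $S$ is within $\|\cdot\|_\infty$-distance $\frac12$
of $W^\perp$. Hence there is a matrix $R$ of rank at most $N+1$ with
$|R_{ts}-S_{ts}|\le\frac12$ for all $t,s$.

\paragraph{$4^\circ$}
Let $H$ be the $m\times m$ matrix with entries $H_{ij}=(i-j+\frac12)^{-1}$. It is a
Toeplitz matrix formed by the Fourier coefficients of the function
${\rm i}\pi{\rm e}^{-{\rm i}\phi/2}$ on $(0,2\pi)$, so its spectral norm is at most
$\pi$. In each row the $j$-th largest absolute value is at least $1/j$, so
$\sum_{i,j}|H_{ij}|\ge m\ln m$.

The signs of the entries of the Kronecker power $H^{\otimes d}$ are given by $S$. The
nuclear norm of $R$ is at most $\sqrt{N+1}$ times its Frobenius norm, and the latter
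is at most $\frac32m^d$. Therefore
\[
\tfrac12(m\ln m)^d\le\Tr\big(R^TH^{\otimes d}\big)\le\tfrac32\,\pi^dm^d\sqrt{N+1}.
\]
This gives $L\le(\pi/\ln2)\,[9(N+1)]^{1/(2d)}$, which contradicts the assumption on
$L$ because $\pi/\ln2<5$. \qed

\subsubsection{Proof of Lemma \ref{cover}}
We may assume that $D>0$. Let $M=\lceil2nD/\epsilon\rceil$.

\paragraph{$1^\circ$}
Let $P\subset\X$ be a polytope and let $a$ be a linear form. We claim that there are
at most $M+1$ sections $P\cap\{a=\mathrm{const}\}$ such that for every $x\in P$ one of
them contains a point $x'$ with $\|Bx-Bx'\|\le2D/M$.

This is clear if $a$ is constant on $P$. Otherwise rescale the range of $a$ on $P$ to
$[0,1]$, and take the sections at the levels $0,1/M,\dots,1$. If $x$ is at a level at
most $1/2$, move it along a segment toward a point of $P$ at level $1$. It meets one of
the sections after covering at most the fraction $2/M$ of the segment. If $x$ is at a
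level above $1/2$, move it toward a point at level $0$ instead.

\paragraph{$2^\circ$}
Take a finite subset of $\X$ whose images are at pairwise distances greater than
$4\epsilon$, and let $P$ be its convex hull. Apply $1^\circ$ to $P$ and the first form
of the procedure. On each resulting section the second form is fixed, so we can apply
$1^\circ$ again, and so on. After $n$ steps we have at most $(M+1)^n$ polytopes, on
each of which all the observations, and hence $\wh w$, are constant.

Every point of $BP$ is within $2nD/M+\epsilon\le2\epsilon$ of one of these values of
$\wh w$. Our finite subset therefore has at most $(M+1)^n\le(2+2nD/\epsilon)^n$
elements. The images of a maximal subset of this kind are the centers of the required
covering. \qed

\subsubsection{Proof of Proposition \ref{fast}}
For a bounded set $K\subset Y$, let $\mathcal H(K,\epsilon)$ be the logarithm of the
least number of balls of radius $\epsilon$ that cover $K$. Let $\ell(K)$ be the
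Gaussian width of $K$, that is, the supremum over finite $K'\subset K$ of
$\bE\max_{y\in K'}\langle g,y\rangle$, where $g$ is standard Gaussian in the span of
$K'$. We use two known facts about convex symmetric sets $K$ in a Hilbert space.
\begin{itemize}
\item Dudley's bound \cite{Dudley}:
$\ell(K)\le O(1)\int_0^\infty\sqrt{\mathcal H(K,\epsilon)}\,d\epsilon$.
\item The theorem of Pajor and Tomczak-Jaegermann \cite{PTJ}: for every $N\ge1$ there
are $N$ linear forms on the span of $K$ such that every $y\in K$ at which they all
vanish satisfies $\|y\|\le O(1)\,\ell(K)/\sqrt N$.\footnote{This is a bound on Gelfand
numbers. It passes from finite to infinite dimension because a Gelfand number of an
operator is the supremum of the corresponding Gelfand numbers of its restrictions to
finite-dimensional subspaces; see \cite{Pietsch}.}
\end{itemize}
Below, the constants $C_i$ depend only on the recovery problem and on $\alpha$.

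Let $K=B\Z$, so that $\mathcal H(K,\epsilon)\le2\mathcal H(B\X,\epsilon)$. Lemma
\ref{cover}, applied with $n$ of order $\epsilon^{-1/\alpha}$, gives
\[
\mathcal H(K,\epsilon)\le C_1\epsilon^{-1/\alpha}\ln(1/\epsilon),\qquad0<\epsilon\le\tfrac12 .
\]
For $0<\delta\le\frac12$ let $K_\delta=\{y\in K:\|y\|\le\delta\}$. Since $\alpha>1/2$,
Dudley's integral for $K_\delta$ converges, and
\[
\ell(K_\delta)\le C_2\,\delta^{1-1/(2\alpha)}\sqrt{\ln(1/\delta)}.
\]
Take $\delta=C_3(N^{-1}\ln N)^\alpha$ with $C_3$ large enough, and let $N$ be so large
that $\delta\le\frac12$. By the second fact, there are $N$ linear forms whose common
kernel meets $K_\delta$ only in vectors of norm at most $\delta/2$.

This kernel contains no $y\in K$ with $\|y\|\ge\delta$, since it would then contain the
point $\delta y/\|y\|$ of $K_\delta$. Extend the forms linearly to $Y$ and compose them
with $B$. The argument that led to (\ref{twor}) now gives $\Rnon_N\le2\delta$. \qed

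\begin{thebibliography}{99}\small
\bibitem{Bakh} N. S. Bakhvalov. On the optimality of linear methods for operator
approximation in convex classes of functions. \emph{USSR Comput. Math. Math. Phys.} 11
(1971).
\bibitem{Dudley} R. M. Dudley. The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes. \emph{J. Funct. Anal.} 1 (1967).
\bibitem{GM} S. Gal and C. A. Micchelli. Optimal sequential and non-sequential
procedures for evaluating a functional. \emph{Applicable Anal.} 10 (1980).
\bibitem{GT} S. A. Goreinov and E. E. Tyrtyshnikov. The maximal-volume concept in
approximation by low-rank matrices. \emph{Contemp. Math.} 280 (2001).
\bibitem{Heinrich} S. Heinrich. Lower bounds for the complexity of Monte Carlo function
approximation. \emph{J. Complexity} 8 (1992).
\bibitem{John} F. John. Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R. Courant}, Interscience, 1948.
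\bibitem{JN} A. Juditsky and A. Nemirovski. Near-optimality of linear recovery in
Gaussian observation scheme under $\|\cdot\|_2^2$-loss. \emph{Ann. Statist.} 46 (2018);
arXiv:1602.01355.
\bibitem{Korn} N. P. Korneichuk. Optimization of active algorithms for recovery of
monotonic functions from H\"older's class. \emph{J. Complexity} 10 (1994).
\bibitem{KNU} D. Krieg, E. Novak and M. Ullrich. On the power of adaption and
randomization. \emph{Forum Math. Sigma} 13 (2025).
\bibitem{KW} R. J. Kunsch and M. Wnuk. Uniform approximation of vectors using adaptive
randomized information. arXiv preprint, 2024.
\bibitem{KP} S. Kwapie\'n and A. Pe{\l}czy\'nski. The main triangle projection in matrix
spaces and its applications. \emph{Studia Math.} 34 (1970).
\bibitem{Lewis} D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Math.}
63 (1978).
\bibitem{MNT} J. Matou\v{s}ek, A. Nikolov and K. Talwar. Factorization norms and
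hereditary discrepancy. \emph{Int. Math. Res. Not.} (2020).
\bibitem{Nov95} E. Novak. Optimal recovery and $n$-widths for convex classes of
functions. \emph{J. Approx. Theory} 80 (1995).
\bibitem{Nov96} E. Novak. On the power of adaption. \emph{J. Complexity} 12 (1996).
\bibitem{PTJ} A. Pajor and N. Tomczak-Jaegermann. Subspaces of small codimension of
finite-dimensional Banach spaces. \emph{Proc. Amer. Math. Soc.} 97 (1986).
\bibitem{Pietsch} A. Pietsch. \emph{Operator Ideals}. North-Holland, 1980.
\bibitem{Pinsker} M. S. Pinsker. Optimal filtration of square-integrable signals in
Gaussian noise. \emph{Probl. Inf. Transm.} 16 (1980).
\bibitem{Sukh} A. G. Sukharev. On the existence of optimal affine methods for
approximating linear functionals. \emph{J. Complexity} 2 (1986).
\bibitem{TW} J. F. Traub and H. Wo\'zniakowski. \emph{A General Theory of Optimal
Algorithms}. Academic Press, 1980.
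\bibitem{Ullrich} M. Ullrich. Inequalities between $s$-numbers. \emph{Adv. Oper. Theory}
9 (2024).
\end{thebibliography}
\end{document}
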